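# Approximation and cover create neither rank-into-rank nor exacting cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inner model with the $\delta$-approximation and $\delta$-cover properties inherits every exacting cardinal, every ultraexacting cardinal and every I3, I2 or I1 critical point above $\delta$. In particular, ZFC proves the Levy–Solovay theorem for exacting and ultraexacting cardinals. Small proper forcing, moreover, creates no I0 cardinals.

Small forcing does not create measurable cardinals [LevSol67], nor strong or Woodin cardinals [HamWoo00]. Hamkins [Ham03] extended these theorems to all extensions with the approximation and cover properties, for embeddings whose target models are closed under short sequences. The strongest axioms fall outside his theorem. Their embeddings are unions of $\omega$ many pieces, and although each piece may come from the smaller model, the union need not. This is the difficulty behind the limit ordinals of small cofinality excluded in [HamWoo00].

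Laver [Lav07] overcame it for small forcing and the axioms I3 through I1. Woodin has results of the same kind for I0; see [Woo10]. The forms of these known to us assume a sharp or further large cardinals above the embedding and, for inner models, an extra genericity condition. Lücke and Poveda [LucPov26] recently took up the exacting and ultraexacting cardinals of [ABL24], the latter being equiconsistent with I0 [ABGL25]. They proved the Levy–Solovay theorem for these cardinals from the Weak HOD Conjecture, and asked whether that conjecture is needed. We show that it is not, and that Hamkins's two properties alone suffice, both for their theorem and for Laver's.

**Main Theorem.** *Suppose that $N\subseteq V$ has the $\delta$-approximation and $\delta$-cover properties. Then every exacting cardinal above $\delta$ is exacting in $N$, and every ultraexacting cardinal above $\delta$ is ultraexacting in $N$. Every critical point above $\delta$ of an I3, I2 or I1 embedding is the critical point of an embedding of the same kind in $N$.*

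**Level-by-level Version.** *With $N$ as above, let $j:V_\lambda\to V_\lambda$ be a $\Sigma^1_n$ embedding with critical point $\kappa>\delta$, where $n\le\omega$. If $\mathrm{cof}^N(\lambda)=\omega$, then $N$ has a $\Sigma^1_n$ embedding with critical point $\kappa$ and target $\lambda$. Otherwise, the targets of such embeddings in $N$ form a stationary subset of $\lambda$ in $N$.*

**Corollary.** *After forcing of size less than $\lambda$, the cardinal $\lambda$ is exacting, or ultraexacting, if and only if it was so in the ground model.*

The Main Theorem applies also to gap forcing [Ham03] and to weak extender models for supercompactness [Gol22]. For I0 we obtain less generality, but we need no hypothesis above the embedding.

**I0 Theorem.** *After proper forcing of size less than $\kappa$, such as adding a Cohen real, $\kappa$ is the critical point of an I0 embedding with target $\lambda$ if and only if it was so in the ground model.*

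We begin with the definitions. Throughout, $\delta$ is regular and uncountable, $N$ is an inner model of ZFC, and $N_\gamma=N\cap V_\gamma$. The *$\delta$-cover property* says that every subset of $N$ of size less than $\delta$ is contained in an element of $N$ of size less than $\delta$. The *$\delta$-approximation property* says that a set $X\subseteq N$ belongs to $N$ whenever $X\cap a\in N$ for all $a\in N$ of size less than $\delta$. Forcing of size less than $\delta$ has both properties [Ham03].

An *I3 embedding* with *target* $\lambda$ is a nontrivial elementary $j:V_\lambda\to V_\lambda$, where $\lambda$ is a limit ordinal. By Kunen's theorem [Kun71], $j$ has no fixed points between its critical point $\kappa$ and $\lambda$. Thus $\lambda$ is the supremum of the inaccessible cardinals $\kappa_m=j^m(\kappa)$. The embedding acts on $V_{\lambda+1}$ by $j^+(A)=\bigcup_{\gamma<\lambda}j(A\cap V_\gamma)$, and it is a *$\Sigma^1_n$ embedding* if $j^+$ preserves $\Sigma^1_n$ formulas over $V_\lambda$. The cases $n=0,1,\omega$ are I3, I2 and I1 [Lav97]. An *I0 embedding* is an elementary $j:L(V_{\lambda+1})\to L(V_{\lambda+1})$ with critical point below $\lambda$. As usual, we take it to be the ultrapower by $\{A\subseteq V_{\lambda+1}\mid A\in L(V_{\lambda+1})\text{ and }j\restriction V_\lambda\in j(A)\}$, so that it fixes a proper class of ordinals; see [Woo11] and [Dim18].

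A cardinal $\lambda$ is *exacting* if for all $\alpha<\lambda<\zeta$ there are $X\prec V_\zeta$ with $V_\lambda\cup\{\lambda\}\subseteq X$ and an elementary $j:X\to V_\zeta$ such that $j\restriction\alpha=\mathrm{id}$, $j\restriction\lambda\ne\mathrm{id}$ and $j(\lambda)=\lambda$. It is *ultraexacting* if one can also have $j\restriction V_\lambda\in X$. In either case $j\restriction V_\lambda$ is an I3 embedding.

We need three general facts about an inner model $N$ with the $\delta$-approximation and $\delta$-cover properties. The first two are known, and are essentially due to Hamkins [Ham03], [Lav07]. We prove them in the forms we shall use.

First, if $\gamma=\beth_\gamma>\delta$, then *$N_\gamma$ is uniformly definable in $V_\gamma$ from $\delta$ and $r=N\cap H(\delta^+)$*. For regular $\eta>\delta^+$, call $A\subseteq H(\eta)$ a *candidate* if it satisfies the following conditions:

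- $A$ is a transitive model of ZFC without the power set axiom, in which every set can be well-ordered;
- $\eta\subseteq A$ and $A\cap H(\delta^+)=r$;
- $A$ has the two properties for bounded subsets of $\eta$.

The set $N\cap H(\eta)$ is a candidate, so it suffices to show that any two candidates $A$ and $B$ are equal. Let $\sigma\in A$ be a set of fewer than $\delta$ ordinals. Using cover, build an increasing $\delta$-sequence of subsets of $\eta$ of size less than $\delta$, starting from $\sigma$, with cofinally many terms in each of $A$ and $B$. By approximation its union $\tau$ is in $A\cap B$, and hence so is the map $\pi$ collapsing $\tau$ to an ordinal below $\delta^+$. Since $\pi''\sigma\in r\subseteq B$, we have $\sigma\in B$. By symmetry, $A$ and $B$ have the same sets of fewer than $\delta$ ordinals. By approximation they have the same sets of ordinals, and so they are equal.

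Second, *if $j:V_\lambda\to V_\lambda$ has critical point above $\delta$, then $j^+(N_\lambda)=N_\lambda$, and $j\restriction N_\gamma\in N$ for every $\gamma<\lambda$*. The first assertion holds because $j$ fixes $\delta$ and $r$. For the second, let $a\in N$ be a subset of $N_\gamma$, enumerated in $N$ by a sequence $t$ of length less than $\delta$. Then $j\circ t=j(t)\in N$, so $j\restriction a\in N$. Now apply approximation.

The third fact supplies the missing closure under $\omega$-sequences. It does so in an ultrapower of $N$, which may be ill-founded. We do not assume that any set of $V$ is generic over $N$.

**Absorption Lemma.** *Let $\kappa>\delta$ be inaccessible. There is $\rho<\kappa$ such that, if $K\subseteq\mathrm{Col}(\omega,\rho)$ is $V$-generic, then $V[K]$ contains an $N$-ultrafilter $G$ on a set $Z\in N_\kappa$ whose ultrapower $i:N\to M$ satisfies:*

1. *$M$ is an $\omega$-model;*
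2. *for every $y:\omega\to N$ in $V$, the sequence $\langle i(y(m))\mid m<\omega\rangle$ is in $M$.*

**Proof.** Let $Z=(\delta^{\omega\times\omega})^N$ and $\rho=(2^{2^\delta})^+$. Given $x:\omega\times\omega\to\delta$, say that an ultrafilter $G$ on $P(Z)^N$ *converges to $x$* if it contains a piece of each countable partition of $Z$ lying in $N$, and contains each of the sets $\{u\in Z\mid u(l,m)=x(l,m)\}$. In $N[K]$ we can enumerate $\delta$, $P(Z)^N$ and these partitions in order type $\omega$. Relative to such enumerations, convergence is an arithmetic relation.

We claim that in $N[K]$ every $x$ has an ultrafilter converging to it. Suppose that a condition $q$ forces over $N$ that $\dot x$ has none. Work in $N$, and take an elementary $\pi:\bar N\to H(\chi)$ with $\chi$ large, $\bar N$ countable and transitive, and all these objects in its range. Choose $\bar K$ generic over $\bar N$ with $\pi^{-1}(q)\in\bar K$, and let $\bar x$ be the value of $\pi^{-1}(\dot x)$. The model $\bar N[\bar K]$ asserts that no ultrafilter on $P(\pi^{-1}(Z))^{\bar N}$ converges to $\bar x$. This assertion is $\Pi^1_1$, and hence true. But $\pi\circ\bar x$ is an element of $Z$, and the ultrafilter
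$$\{A\in P(\pi^{-1}(Z))^{\bar N}\mid \pi\circ\bar x\in\pi(A)\}$$
converges to $\bar x$. This contradiction proves the claim.

The claim is a $\Pi^1_2$ statement about the enumerations, so by Shoenfield absoluteness it holds in $V[K]$. There, choose $x$ whose rows $x(l,\cdot)$ enumerate $(\delta^\omega)^V$, and choose $G$ converging to $x$. Let $M$ be the ultrapower of $N$ by $G$, formed with functions in $N$. Since $G$ meets the countable partitions in $N$, this is an $\omega$-model. If $y:\omega\to N$ is in $V$, then by cover $y(m)=h(x(l,m))$ for some $l$ and some $h:\delta\to N$ in $N$. The function $u\mapsto\langle h(u(l,m))\mid m<\omega\rangle$ represents in $M$ an $\omega$-sequence whose $m$th term is $i(y(m))$. ∎

We can now prove the theorem.

**Main Theorem.** *If $N\subseteq V$ has the $\delta$-approximation and $\delta$-cover properties, then the exacting cardinals, the ultraexacting cardinals and the I3, I2 and I1 critical points above $\delta$ retain these properties in $N$.*

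**Proof.** Consider first the rank-into-rank embeddings. Let $j:V_\lambda\to V_\lambda$ be a $\Sigma^1_n$ embedding with critical point $\kappa>\delta$, and take $K$, $G$ and $i:N\to M$ from the lemma. The sequence $\langle i(\kappa_m)\mid m<\omega\rangle$ is in $M$, so it has a supremum $\lambda^*\le i(\lambda)$ there. Let $R$ be the $V_{\lambda^*}$ of $M$. Because $M$ is an $\omega$-model, the elements of $R$ are exactly the classes $[f]$ of functions $f\in N_\lambda$ with domain $Z$.

The second fact gives $e_m=j\restriction N_{\kappa_m}\in N$. By absorption, $e=\bigcup_m i(e_m)$ is in $M$. If $f:Z\to N_{\kappa_m}$ is in $N$, then $j(f)=j\circ f=e_m\circ f$, and therefore
$$e([f])=[j(f)].$$
Thus $e:R\to R$ is elementary, with critical point $i(\kappa)$.

To see that $M$ considers $e$ a $\Sigma^1_n$ embedding, we describe the subsets of $R$ in $M$. For each $\omega$-sequence $y\in V$ of functions in $N_\lambda$ with domain $Z$, let
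$$A_y=\{b\in R\mid M\models b\in[y(m)]\text{ for some }m<\omega\}.$$
By absorption, the sequence of the classes $[y(m)]=i(y(m))([\mathrm{id}])$ is in $M$, so $A_y$ is in $M$. Conversely, a subset $[f]$ of $R$ in $M$ equals $A_y$, where $y(m)(u)=f(u)\cap N_{\kappa_m}$. The second-order quantifiers of $M$ over $R$ can therefore be replaced by quantifiers over sequences $y\in V_{\lambda+1}$. It matters here that $y$ ranges over $V$, and not merely over $N$.

It follows that for each $\Sigma^1_n$ formula $\varphi$, the relation
$$q\Vdash\text{“}M\text{ satisfies that }\varphi([f],A_y)\text{ holds over }R\text{”}$$
is $\Sigma^1_n$ over $V_\lambda$ in $q$, $f$ and $y$. Its other parameters are $N_\lambda$, $Z$, the forcing and a name $\dot G\in V_\kappa$. Indeed, the atomic statements only ask whether certain subsets of $Z$ belong to $G$. The quantifiers over conditions can be moved past the second-order quantifiers, since a family of sequences indexed by conditions is coded by one element of $V_{\lambda+1}$. The same holds for $\Pi^1_n$ formulas. (When $n=\omega$, treat each finite level separately.)

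All these other parameters, and all conditions, are fixed by $j$. Thus $\varphi([f],A_y)$ holds over $R$ in $M$ if and only if $\varphi([j(f)],A_{j^+(y)})$ does. In particular, $b\subseteq A_y$ implies $e(b)\subseteq A_{j^+(y)}$ for $b\in R$. Since also $e([y(m)])=[j^+(y)(m)]$, we have $e^+(A_y)=A_{j^+(y)}$. As $M$ has only standard formulas, it satisfies that $e$ is a $\Sigma^1_n$ embedding with critical point $i(\kappa)$ and target $\lambda^*$. By the elementarity of $i$, the model $N$ has a $\Sigma^1_n$ embedding with critical point $\kappa$.

Now let $\lambda>\delta$ be exacting, or ultraexacting, and suppose that it is not so in $N$. We use a least counterexample, as in [ABL24]. Fix $\alpha<\lambda$ for which the definition fails in $N$, and let $\zeta>\lambda$ be least such that $N$ has no witness for $\alpha$ and $\zeta$. Choose $\gamma=\beth_\gamma>\zeta$, and in $V$ take a witness $j:Y\to V_\gamma$ with critical point $\kappa>\alpha,\delta$. By the first fact, $\zeta$ is definable in $V_\gamma$ from $r$, $\delta$, $\alpha$ and $\lambda$, all of which are fixed by $j$. So $N_\zeta\in Y$ and $j(N_\zeta)=N_\zeta$, and $j$ maps $N\cap Y$ into $N$.

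We claim that $\mathrm{cof}^N(\lambda)=\omega$. The cardinal $\mu=\mathrm{cof}^N(\lambda)$ is less than $\delta$, by cover. Suppose that it is uncountable in $N$. By elementarity, $Y\cap N$ contains a continuous, increasing, cofinal function $s:\mu\to\lambda$. Then $j(s)$ is another such function, *and it too belongs to $N$*. Within $N$, two such functions agree on a club in $\mu$. For $\xi$ in this club,
$$j(s(\xi))=j(s)(\xi)=s(\xi).$$
Thus $j$ has fixed points cofinal in $\lambda$, contrary to Kunen's theorem. This proves the claim. It eliminates the case for which [LucPov26] used the Weak HOD Conjecture.

Since $\lambda$ is a limit of inaccessibles, $N_\lambda$ has size $\lambda$ in $N$. So $Y\cap N$ contains a set $X\prec N_\zeta$ with $N_\lambda\cup\{\lambda\}\subseteq X$, together with a bijection $h:\lambda\to X$. Then $X\subseteq Y$, the map $j\restriction X:X\to N_\zeta$ is elementary, and
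$$j\restriction X=j(h)\circ(j\restriction\lambda)\circ h^{-1},\qquad\text{where }j(h)\in N.\tag{$*$}$$

In the exacting case we finish with the usual tree argument. Choose in $N$ an increasing sequence $\langle\lambda_m\mid m<\omega\rangle$ cofinal in $\lambda$. Let $T\in N$ be the tree, ordered by extension, of maps $k:h''\lambda_m\to N_\zeta$ that preserve satisfaction in $N_\zeta$ and, wherever defined, fix $\lambda$, fix the ordinals below $\alpha$, and move $\kappa$. By $(*)$ and the second fact, each $j\restriction h''\lambda_m$ is in $N$. These maps form an infinite branch of $T$. By the absoluteness of well-foundedness, $T$ has an infinite branch in $N$. Its union is a witness in $N$ for $\alpha$ and $\zeta$, which is a contradiction.

In the ultraexacting case, we show that $j\restriction X$ is itself a witness in $N$. Let $e=j\restriction N_\lambda$, which belongs to $Y$. If $e\notin N$, then by approximation there is a sequence $t\in N$ of fewer than $\delta$ elements of $N_\lambda$ such that $e\circ t\notin N$. Since $e\in Y$, there is such a $t$ in $Y$. But then $e\circ t=j(t)\in N$. So $e\in N$, and we may choose the set $X$ above so that $e\in X$. By $(*)$, the map $j\restriction X$ is in $N$, and its restriction to $N_\lambda$ is in $X$. This is again a contradiction. ∎

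The first half of the proof also locates the target.

**Level-by-level Version.** *If $j:V_\lambda\to V_\lambda$ is a $\Sigma^1_n$ embedding with critical point $\kappa>\delta$, then $N$ has $\Sigma^1_n$ embeddings with critical point $\kappa$. The target can be $\lambda$ if $\mathrm{cof}^N(\lambda)=\omega$, and otherwise the targets are stationary in $\lambda$ in $N$.*

**Proof.** The set $i''\lambda$ is cofinal in $\lambda^*$, and $M$ satisfies $\mathrm{cof}(\lambda^*)=\omega$. If $\mathrm{cof}^N(\lambda)=\omega$, then $\lambda^*=i(\lambda)$, since $M$ is an $\omega$-model. Otherwise $\lambda^*<i(\lambda)$, and $\lambda^*\in i(C)$ for every club $C\subseteq\lambda$ in $N$. In both cases the conclusion follows by elementarity. ∎

The second alternative cannot be omitted. Laver observed that collapsing $\omega_1$ can turn a cardinal of uncountable cofinality into the target of an I3 embedding; see [LucPov26]. The Main Theorem shows that this never happens for exacting cardinals.

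**Corollary.** *If $g\subseteq\mathbb P$ is $V$-generic and $|\mathbb P|<\lambda$, then $\lambda$ is exacting, or ultraexacting, in $V[g]$ if and only if it is so in $V$.*

**Proof.** Such forcing preserves both properties [LucPov26]. Conversely, if $\lambda$ is exacting in $V[g]$, then it is a limit of inaccessibles, so there is a regular uncountable $\delta$ with $|\mathbb P|<\delta<\lambda$. Apply the Main Theorem to $V\subseteq V[g]$. ∎

For I0 we need a well-founded ultrapower, and Woodin's stationary tower provides one. We believe that using the tower in such transfer arguments is also his idea. The remaining difficulty, when no sharp is available, is to show that the ultrapower contains the ultrafilter defining the embedding.

**I0 Theorem.** *Suppose that $\mathbb P$ is proper, $|\mathbb P|<\kappa$, and $g\subseteq\mathbb P$ is $V$-generic. Then $\kappa$ is the critical point of an I0 embedding with target $\lambda$ in $V[g]$ if and only if it is so in $V$.*

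**Proof.** For a model $W$, let $\Theta(W)$ be the least nonzero ordinal that is not a surjective image of $W_{\lambda+1}$ in $L(W_{\lambda+1})$. If $W[h]$ is an extension by forcing in $W_\kappa$, then $L(W[h]_{\lambda+1})$ is a definable inner model of $L(W_{\lambda+1})[h]$. Hence $\Theta(W[h])\le\Theta(W)$. Also, an I0 embedding of $W$ with critical point $\kappa$ lifts to $L(W_{\lambda+1})[h]$, fixing every set of rank less than $\kappa$, and the lift restricts to $L(W[h]_{\lambda+1})$. This gives one direction.

For the other, we may assume that $\mathbb P\in V_\kappa$ and that every condition forces $\dot j$ to be an I0 embedding with critical point $\kappa$ and target $\lambda$. By properness, $\lambda$ has cofinality $\omega$ in $V$. Write $\Theta=\Theta(V)$. The cardinal $\kappa$ is a limit of Woodin cardinals in $V^{\mathbb P}$, and hence in $V$ by [HamWoo00]. Choose a Woodin cardinal $\theta<\kappa$ with $\mathbb P\in V_\theta$ and $\theta\ne\mathrm{cof}(\Theta)$.

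Let $G$ be $V$-generic for the countable stationary tower $\mathbb Q_{<\theta}$. By [Lar04], its ultrapower $i:V\to M$ is well-founded, $M$ is closed under $\omega$-sequences in $V[G]$, and $\theta=\omega_1^{V[G]}$. Every element of $M$ has the form $i(f)(a)$, where $f\in V$ has domain $X\in V_\theta$ and $a\in i(X)$. Note that $i$ fixes $\kappa$ and $\lambda$. The model $V[G]$ contains $V$-generic filters on $\mathbb P$ through every condition. From now on let $g$ be one of them, and lift $j=\dot j_g$ to $L(V[G]_{\lambda+1})$.

By the second fact, $j$ fixes the set $V_\lambda$. The set $M_\lambda$ is the ultrapower formed with functions in $V_\lambda$, so it is definable from $V_\lambda$ and $G$, and $j$ fixes it too. By closure,
$$M_{\lambda+1}=\{A\subseteq M_\lambda\mid A\cap M_\gamma\in M_\lambda\text{ for all }\gamma<\lambda\},$$
as computed in $V[G]$. Therefore $j$ fixes $M_{\lambda+1}$, and it restricts to an elementary embedding $k$ of $\mathcal L=L(M_{\lambda+1})$ into itself. For $f\in V_\lambda$ we have $k(i(f)(a))=i(j\circ f)(a)$. As before, it follows that
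$$e=k\restriction M_\lambda=\bigcup_m i(j\restriction V_{\kappa_m})\in M.$$
Moreover,
$$\Theta\le i(\Theta)=\Theta(M)\le\Theta(V[G])\le\Theta(V[g])\le\Theta,$$
so these ordinals are all equal. Since $g$ could contain any given condition, $\mathbb P$ forces that $\Theta(V[\dot g])=\Theta$.

It suffices to show that
$$U=\{A\in P(M_{\lambda+1})\cap\mathcal L\mid e\in k(A)\}$$
belongs to $M$. To see why, recall Woodin's argument [Woo11], and consider the class
$$H=\{k(f)(e)\mid f\in\mathcal L\text{ and }\mathrm{dom}(f)=M_{\lambda+1}\}.$$
It contains each $y\in M_{\lambda+1}$, as witnessed by $f(u)=(u^+)^{-1}(y)$. Since every element of $\mathcal L$ is ordinal definable there from some such $y$, the Tarski–Vaught criterion gives $H\prec\mathcal L$. So $\mathrm{Ult}(\mathcal L,U)\cong H$ collapses to $\mathcal L$, and the ultrapower map is elementary and extends $e$. If $U\in M$, then $M$ has an I0 embedding with critical point $i(\kappa)$ and target $i(\lambda)$, and the theorem follows by elementarity.

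Say that a set $D$ of fixed points of $k$ *captures* $A\subseteq M_{\lambda+1}$ if, for some $\eta\in D$, the set $A$ is definable in $L_\eta(M_{\lambda+1})$ from parameters in $M_{\lambda+1}\cup\{M_{\lambda+1}\}\cup D$. In that case $k(A)$ is obtained by applying $e^+$ to the parameters from $M_{\lambda+1}$. So we need only find a set $D\in M$ that captures every $A\in P(M_{\lambda+1})\cap\mathcal L$.

Suppose first that $\mathrm{cof}(\Theta)<\theta$ in $V$, so that $\Theta$ has cofinality $\omega$ in $V[G]$. Let $\eta$ be a limit ordinal fixed by $k$ with at least $\Theta$ many fixed points below it. The hull of these points and $M_{\lambda+1}\cup\{M_{\lambda+1}\}$ in $L_\eta(M_{\lambda+1})$ collapses to a level of height at least $\Theta$. It therefore contains every subset of $M_{\lambda+1}$ in $\mathcal L$. Thus each such subset is captured by finitely many fixed points. Choose subsets $A_m$ of $M_{\lambda+1}$ in $\mathcal L$ that code levels cofinal in $\Theta$. A countable set $D$ captures all the $A_m$, and hence all the subsets. By closure, $D\in M$.

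Suppose now that $\mathrm{cof}(\Theta)>\theta$. In $V$, let
$$C=\{\beta<\Theta\mid\ \Vdash_{\mathbb P}\dot j(\beta)=\beta\}.$$
In an extension $V[g']$ by $\mathbb P$, every sequence of length less than $\lambda$ from an ordinal $\beta<\Theta$ is coded by an element of $V[g']_{\lambda+1}$, relative to a surjection onto $\beta$. It therefore belongs to $L(V[g']_{\lambda+1})$. In particular, $\dot j$ is forced to be continuous at the ordinals of cofinality $\omega$ below $\Theta$. By closing under the possible values of $\dot j$, we see that $C$ is cofinal in $\Theta$.

We claim that $i(C)\subseteq C$. Let $\eta=i(f)(a)\in i(C)$, where $f:X\to C$, and choose $\beta\in C$ above the range of $f$. Suppose that some $p\in\mathbb P$ forces $\dot j(\eta)\ne\eta$. This is a statement of $V$ about an ordinal, so we may test it with any $V$-generic filter containing $p$, in any outer model. We shall use one for which $i$ lifts.

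For large regular $\chi<\theta$, the set $\sigma=i''H(\chi)^V$ belongs to $M$ and is there a countable elementary submodel of $i(H(\chi)^V)$. Since $i(\mathbb P)$ is proper in $M$, there is a $\sigma$-generic condition below $i(p)$. Let $h\subseteq i(\mathbb P)$ be $V[G]$-generic and contain this condition. Then $g'=i^{-1}(h)$ is a $V$-generic filter containing $p$, and $i$ lifts to $i':V[g']\to M[h]$. The model $V[G][h]$ is an extension of $V[g']$ by forcing in $V[g']_\kappa$. Hence $j'=\dot j_{g'}$ lifts to
$$\mathcal L'=L(V[g']_{\lambda+1})[G*h],$$
and the lift fixes the extender $E=i'\restriction V[g']_\theta$, which has rank less than $\kappa$.

Consider all pairs $(f',a')$ with $X'\in V[g']_\theta$, $a'\in i'(X')$ and $f':X'\to\beta$ in $V[g']$. Every such $f'$ is in $L(V[g']_{\lambda+1})$. The values $i'(f')(a')$ are exactly the ordinals below $i(\beta)$, and $E$ determines how any two of them compare. So $\eta$ is definable in $\mathcal L'$ as the rank of $(f,a)$ in this prewellordering. The parameters of this definition are $V[g']_{\lambda+1}$, $\beta$, $E$, $a$ and $f$. All of them are fixed by $j'$, the last because $j'(f)=j'\circ f=f$. Thus $j'(\eta)=\eta$, contrary to $p\in g'$. This proves the claim.

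So $i(C)\in M$ is a set of fixed points of $k$, cofinal in $\Theta=\Theta(M)$. For $\beta\in i(C)$, let $\beta^*$ be the least ordinal above $\beta$ such that every element of $L_{\beta^*}(M_{\lambda+1})$ is definable there from parameters in $M_{\lambda+1}\cup\{M_{\lambda+1}\}$. Such levels are cofinal in $\Theta$ [Dim18], and $\beta^*$ is fixed by $k$ because it is definable from $\beta$. The set $D=\{\beta^*\mid\beta\in i(C)\}$ is in $M$ and captures every subset of $M_{\lambda+1}$ in $\mathcal L$. ∎

The first case of this proof applies to arbitrary small forcing, provided that $\lambda$ has cofinality $\omega$ in $V$. It includes the situation where $V_{\lambda+1}^\#$ exists, since $\Theta$ then has cofinality $\omega$.

We have not, however, extended the Main Theorem to I0. The ultrapower given by the Absorption Lemma may be ill-founded, which does no harm to second-order statements but is an obstacle to computing $L(M_{\lambda+1})$. And when $\Theta$ has large cofinality, our argument uses properness to lift $i$. Two questions therefore remain.

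**Question.** *Can an extension with the $\delta$-approximation and $\delta$-cover properties create an I0 critical point above $\delta$? Can the collapse of $\omega_1$ do so?*
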